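\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\qas}{q_{\mathrm{as}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the asymptotic stability of domain walls]{A Short Proof of the Asymptotic Stability of Domain Walls for the Schr\"odinger Map with Dzyaloshinskii--Moriya Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under weaker hypotheses, of a theorem of Li, Wang and Zhao on small localized perturbations of the static domain wall of the one dimensional Schr\"odinger map with Dzyaloshinskii--Moriya interaction. The theorem has two parts. (i) The solution approaches a modulated wall at the rate $t^{-1/2}$, and the position and angle of this wall converge. (ii) The radiation scatters with a logarithmic phase correction. We express the magnetization by a closed formula in terms of a small solution of the cubic Schr\"odinger equation and the solutions of two scalar Riccati equations. Both parts are read off from this formula, without modulation equations, distorted Fourier analysis or normal forms.
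\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schr\"odinger map with Dzyaloshinskii--Moriya interaction}
The magnetization $m:\R_t\times\R_x\to\mathbb S^2$ of an undamped ferromagnetic nanowire with easy axis $e_1$ evolves according to
\begin{equation}\label{eq:m}
\partial_tm=m\wedge\bigl(\partial_x^2m+2\eta\,e_1\wedge\partial_xm+m_1e_1\bigr),\qquad m(0)=m_0.
\end{equation}
The constant $\eta$ is the strength of the Dzyaloshinskii--Moriya interaction. We assume $|\eta|<1$ and write
\[
\mu=\sqrt{1-\eta^2},\qquad T_\eta(x)=\tanh(\mu x),\qquad S_\eta(x)=\operatorname{sech}(\mu x).
\]
The flow commutes with translations and with the rotations $R_\phi$ of angle $\phi$ about $e_1$. The static domain wall $\omega_*$, and an orthonormal frame tangent to the sphere along it, are
\[
\omega_*=R_{-\eta x}(T_\eta,S_\eta,0),\qquad n_*=R_{-\eta x}(-S_\eta,T_\eta,0),\qquad p_*=R_{-\eta x}e_3.
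\]

C\^ote and Ignat \cite{CI} proved that the wall is asymptotically stable when Gilbert damping is added, and noted that the undamped problem was open. Li, Wang and Zhao \cite{LWZ} solved it for small, smooth and localized perturbations. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main result}
We write $\langle\xi\rangle=\sqrt{1+\xi^2}$ and $\langle\xi\rangle_\mu=\sqrt{\mu^2+\xi^2}$, and for $t\ge1$ we set $\zeta=x/(2t)$.

\begin{thm}\label{thm:main}
Let $|\eta|<1$. There is $\eps_0>0$, depending only on $\eta$, with the following property. Let $N\ge4$ be an integer, and let $m_0:\R\to\mathbb S^2$ satisfy $m_0-\omega_*\in H^N$ and
\begin{equation}\label{eq:small}
\|m_0-\omega_*\|_{H^1}+\|x(m_0-\omega_*)\|_{H^1}\le\eps\le\eps_0.
\end{equation}
Then \eqref{eq:m} has a unique global solution with $m-\omega_*\in C([0,\infty);H^N)$, and the following hold.

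\smallskip\noindent
{\rm (i) (Asymptotic stability)} There are $y,\phi\in C^1([0,\infty);\R)$ and constants $y_\infty,\phi_\infty=O(\eps)$ such that, for $t\ge0$,
\begin{gather}
|y(t)-y_\infty|+|\phi(t)-\phi_\infty|\lesssim\eps^2\langle t\rangle^{-1/5},\label{eq:par}\\
\bigl\|m(t)-R_{\phi(t)}\omega_*(\cdot-y(t))\bigr\|_{L^\infty}\lesssim\eps\langle t\rangle^{-1/2}.\label{eq:decay}
\end{gather}
{\rm (ii) (Modified scattering)} There is $W_\infty\in L^2\cap L^\infty$ such that, for $t\ge1$,
\begin{equation}\label{eq:scat}
\Bigl\|m(t)-R_{\phi_\infty}\bigl[\omega_*+\re\mathbf W(t)\,n_*+\im\mathbf W(t)\,p_*\bigr](\cdot-y_\infty)\Bigr\|_{L^2}\lesssim\eps t^{-1/5},
\end{equation}
where
\[
\mathbf W(t,x)=\frac{i\zeta-\mu T_\eta(x)}{\sqrt{2t}\,\langle\zeta\rangle_\mu}\,W_\infty(\zeta)
\exp\Bigl(\frac{ix^2}{4t}-i\mu^2t-\frac{i\pi}4+\frac i4\langle\zeta\rangle_\mu^2|W_\infty(\zeta)|^2\log t\Bigr).
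\]
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{LWZ}. There $N\ge6$, the quantity assumed small is $\|m_0-\omega_*\|_{H^N}+\|x(m_0-\omega_*)\|_{H^{N-1}}$, and \eqref{eq:scat} is stated without a rate. That statement also refers to the decomposition
\[
m(t,x)=R_{\phi(t)}\bigl((1+\alpha)\omega_*+\beta n_*+\gamma p_*\bigr)(t,x-y(t)),
\]
which is the expansion of $m$ in an orthonormal frame. Since $-2\alpha=\alpha^2+\beta^2+\gamma^2$, estimate \eqref{eq:decay} gives $|\beta|+|\gamma|\lesssim\eps\langle t\rangle^{-1/2}$ and $|\alpha|\lesssim\eps^2\langle t\rangle^{-1}$.
\end{rem}

\begin{rem}
The proof in \cite{LWZ} selects $(y,\phi)$ by an orthogonality condition and bounds $(\dot y,\dot\phi)$. We define $(y,\phi)$ by an explicit formula and need no bound on the derivatives. Evaluating the walls at $x=0$ shows that any two small choices satisfying \eqref{eq:decay} differ by $O(\eps\langle t\rangle^{-1/2})$, so the limits are the same.
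\end{rem}

\subsection{Strategy of the proof}
Li, Wang and Zhao attach to $m$ a small solution of the cubic equation
\begin{equation}\label{eq:nls}
iq_t+q_{xx}-\mu^2q+2|q|^2q=0,
\end{equation}
and use it to prove decay. We take this idea from them; our $q$ is their $\mathbf Q$ up to a constant phase. In their variables, the passage from $q$ back to $m$ involves a nonlocal gauge factor whose behavior for $|x|\sim t$ is not determined by the decay estimates. They therefore return to the equation for the perturbation and prove modified scattering directly, using the distorted Fourier transform, a normal form and several cancellations. A further cancellation in the modulation equations gives the convergence of the parameters. We replace these steps by an exact inversion of the map $m\mapsto q$.

\smallskip\noindent\emph{A linear system.}
We construct $R_{\eta x}m$ as the point of the sphere with stereographic coordinate $b/a$, where
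\begin{equation}\label{eq:X}
a_x=\tfrac\mu2a-q\bar b,\qquad b_x=-\tfrac\mu2b+q\bar a.
\end{equation}
This is the Zakharov--Shabat system of $q$ at a single imaginary value of the spectral parameter. The domain walls correspond to $q=0$.

\smallskip\noindent\emph{A closed formula.}
Let $r_\pm$ be the small solutions of $(\mu\pm\partial_x)r_\pm=q+\bar qr_\pm^2$. We show that
\begin{equation}\label{eq:formula}
a=e^{\mu x/2+A_+}+r_-e^{-\mu x/2+\overline{A_-}},\qquad
b=e^{-\mu x/2+A_-}+r_+e^{\mu x/2+\overline{A_+}},
\end{equation}
where
\begin{equation}\label{eq:A}
A_+(t,x)=c_++\int_x^\infty q\,\overline{r_+}\,dx',\qquad
A_-(t,x)=c_-+\int_{-\infty}^xq\,\overline{r_-}\,dx',
\end{equation}
and the constants $c_\pm$ do not depend on time. The first terms of $a$ and $b$ describe a wall whose position and angle are given by $A_--A_+$ at $x=0$. The second terms describe the radiation, and they decay because $\|r_\pm\|_{L^\infty}\lesssim\|q\|_{L^\infty}$.

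\smallskip\noindent\emph{Convergence of the parameters and modified scattering.}
For large $t$ the local frequency of $q$ is $\zeta$, so $r_\pm$ is close to $q/(\mu\pm i\zeta)$ in $L^2$. The oscillations cancel in the products $q\overline{r_\pm}$, and by the Cauchy--Schwarz inequality $A_\pm$ converge uniformly as functions of $\zeta$. At $\zeta=0$ this gives the convergence of the parameters. For general $\zeta$ it determines the gauge factor, and modified scattering passes from $q$ to $m$.

\subsection{Related literature}
The link between the isotropic Heisenberg chain and the cubic Schr\"odinger equation goes back to Hasimoto \cite{Ha}, Lakshmanan \cite{La}, and Zakharov and Takhtadzhyan \cite{ZT}, who expressed the spin field through solutions of the Lax pair of Zakharov and Shabat \cite{ZS}. The extension to uniaxial anisotropy is due to Nakamura and Sasada \cite{NS} and Kundu and Pashaev \cite{KuP}. Proposition~\ref{prop:lax} below is a form of this classical gauge equivalence. The description of Jost solutions by Riccati equations is also classical; see \cite{FT}. For exact solutions of the uniaxial model we refer to Bikbaev, Bobenko and Its \cite{BBI}, and for the scattering data of domain wall profiles to Gamayun, Miao and Ilievski \cite{GMI}.

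Proving stability through a Miura or B\"acklund transformation is an established method. It was used by Merle and Vega \cite{MV} for the KdV equation, and by Mizumachi and Pelinovsky \cite{MP} for the cubic Schr\"odinger equation. Cuccagna and Pelinovsky \cite{CP} combined it with inverse scattering to obtain asymptotic stability. Solutions of the Zakharov--Shabat system that grow at both ends, like \eqref{eq:formula}, also generate the B\"acklund transformation; Koch and Tataru \cite{KT} parametrize them by a center and a phase. Apart from \cite{LWZ}, the work closest in spirit to ours is that of Koch and Yu \cite{KY}, who transfer decay and asymptotics from small solutions of the sine-Gordon equation to solutions near a kink. Like these arguments, ours depends on integrability. Ibrahim, Melcher and Shimizu \cite{IMS} treat a different undamped model, with a transverse anisotropy axis, and prove local decay of symmetric perturbations of its Bloch wall by virial and smoothing estimates.

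Modified scattering for small solutions of \eqref{eq:nls} is a theorem of Hayashi and Naumkin \cite{HN}. Other proofs were given by Lindblad and Soffer \cite{LS}, Kato and Pusateri \cite{KaP}, and Ifrim and Tataru \cite{IT}. We include a proof of the version we use, so the only result on dispersive equations that we quote is the standard Cauchy theory of \eqref{eq:nls}.

\subsection{Organization of the paper}
Section~\ref{sec:nls} treats small solutions of \eqref{eq:nls}. In Section~\ref{sec:lax} we construct the magnetization from such a solution, and in Section~\ref{sec:formula} we prove \eqref{eq:formula}. Parts (i) and (ii) of the theorem are deduced in Sections~\ref{sec:stab} and~\ref{sec:scat}. Uniqueness is proved in Appendix~\ref{app:uniq}.

\subsection{Notations}
Implicit constants depend only on $\eta$, and $\eps_0$ is decreased whenever necessary. We abbreviate $C([0,\infty);Y)$ to $C_tY$, and similarly for $C^1$. We identify $v\in\R^3$ with $(v_1,v_2+iv_3)\in\R\times\C$, so that $R_\phi$ multiplies the second entry by $e^{i\phi}$.

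\section{Small solutions of the cubic NLS}\label{sec:nls}

We recall the Cauchy theory of \eqref{eq:nls}; see \cite{Ts,Ca}. Let $k\ge1$ be an integer, $q_0\in H^k$ and $xq_0\in L^2$. Then there is a unique solution $q\in C_tH^k\cap C^1_tH^{k-2}$ with $q(0)=q_0$. Its $L^2$ norm is conserved, and $xq\in C_tL^2$. If $\|q_0\|_{L^2}$ is small, then $\|q\|_{L^4([0,1];L^\infty)}\lesssim\|q_0\|_{L^2}$.

The next proposition and the method of its proof are due to Hayashi and Naumkin \cite{HN}.

\begin{prop}\label{prop:nls}
Let $q_0\in H^1$ with $\|\langle x\rangle q_0\|_{L^2}\lesssim\eps$. There is a function $F$ with $\|F\|_{L^2\cap L^\infty}\lesssim\eps$ such that, for $t\ge1$,
\begin{equation}\label{eq:q}
\|q\|_{L^\infty}+\|q_x-i\zeta q\|_{L^2}\lesssim\eps t^{-1/2},\qquad \|q-\qas\|_{L^2}\lesssim\eps t^{-1/5},
\end{equation}
where
\[
\qas(t,x)=\frac{F(\zeta)}{\sqrt{2t}}\exp\Bigl(\frac{ix^2}{4t}-i\mu^2t-\frac{i\pi}4+i|F(\zeta)|^2\log t\Bigr).
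\]
\end{prop}

\begin{proof}
The operator $J=x+2it\partial_x$ commutes with the linear part of \eqref{eq:nls}, and $J(|q|^2q)=2|q|^2Jq-q^2\overline{Jq}$. By Duhamel's formula and Gronwall's inequality,
\begin{equation}\label{eq:J}
\|Jq(t)\|_{L^2}\lesssim\eps\exp\Bigl(6\int_0^t\|q(s)\|_{L^\infty}^2\,ds\Bigr).
\end{equation}
For $t\ge1$ write $q=(2t)^{-1/2}e^{ix^2/(4t)-i\mu^2t-i\pi/4}g(t,\zeta)$. Then $g\in C([1,\infty);H^1)$, $\|g\|_{L^2}=\|q\|_{L^2}$, and
\[
ig_t+\frac{g_{\zeta\zeta}}{4t^2}+\frac{|g|^2g}{t}=0,\qquad \|g_\zeta\|_{L^2}=\|Jq\|_{L^2}=2t\|q_x-i\zeta q\|_{L^2}.
\]
In particular $\|g(1)\|_{H^1}\lesssim\eps$. Put $G_t=e^{i\partial_\zeta^2/(4t)}$ and $f=G_tg$, so that
\[
f_t=\frac itG_t(|g|^2g)=\frac it|f|^2f+\mathcal R,\qquad
\mathcal R=\frac it\Bigl[(G_t-1)(|g|^2g)+|g|^2g-|f|^2f\Bigr].
\]
Let $X=L^2\cap L^\infty$. The symbol of $G_t-1$ is $O(\min\{1,\xi^2/t\})$, so Plancherel's theorem and the Cauchy--Schwarz inequality give $\|(G_t-1)h\|_X\lesssim t^{-1/4}\|h_\zeta\|_{L^2}$.

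Consider an interval $[1,t_0]$ on which $\|g\|_{L^\infty}\le1/10$. There $6\|q\|_{L^\infty}^2\le3/(100t)$, so \eqref{eq:J} gives $\|g_\zeta\|_{L^2}\lesssim\eps t^{3/100}$. Hence
\begin{equation}\label{eq:R}
\|f-g\|_X+t\|\mathcal R\|_X\lesssim\eps t^{-11/50}.
\end{equation}
Since $\partial_t|f|^2=2\re(\bar f\mathcal R)$, we have $|f(t)|\le|f(1)|+\int_1^t|\mathcal R|\,ds$. Thus $\|f\|_X+\|g\|_X\lesssim\eps$ on $[1,t_0]$. By continuity, all these bounds hold for every $t\ge1$, and the first estimate in \eqref{eq:q} follows.

The function $\tilde f=fe^{-i|f|^2\log t}$ satisfies
\[
|\partial_t\tilde f|=\bigl|\mathcal R-2if\re(\bar f\mathcal R)\log t\bigr|\lesssim(1+\log t)|\mathcal R|.
\]
It therefore has a limit $F$ in $X$, with $\|\tilde f-F\|_X\lesssim\eps t^{-11/50}(1+\log t)$. As $f=\tilde fe^{i|\tilde f|^2\log t}$, we obtain
\[
\bigl\|f-Fe^{i|F|^2\log t}\bigr\|_X\lesssim\eps t^{-11/50}(1+\log t)^2\lesssim\eps t^{-1/5}.
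\]
Together with \eqref{eq:R}, this proves the second estimate.
\end{proof}

\section{Reduction to a linear system}\label{sec:lax}

\subsection{Writing the equations}
The substitution $M=R_{\eta x}m$ turns \eqref{eq:m} into
\begin{equation}\label{eq:M}
M_t=M\wedge(M_{xx}+\mu^2M_1e_1),\qquad M(0)=M_0:=R_{\eta x}m_0,
\end{equation}
and turns the frame $(\omega_*,n_*,p_*)$ into
\[
\Omega_*=(T_\eta,S_\eta),\qquad N_*=(-S_\eta,T_\eta),\qquad P_*=(0,i).
\]
Translating $m$ by $y$ and rotating it by $\phi$ amounts to translating $M$ by $y$ and rotating it by $\phi+\eta y$. Up to constants, \eqref{eq:small} is equivalent to the same bound for $M_0-\Omega_*$.

For $(a,b)\in\C^2\setminus\{0\}$ and $w\in\C$, define the Hopf map and two stereographic charts by
\[
\mathcal H(a,b)=\frac{(|a|^2-|b|^2,\,2\bar ab)}{|a|^2+|b|^2}\in\mathbb S^2,\qquad
\Pi_+(w)=\mathcal H(1,w),\qquad \Pi_-(w)=\mathcal H(w,1).
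\]
The point $\mathcal H(a,b)$ depends only on the ratio $b/a$. In these charts the walls are exponentials:
\begin{equation}\label{eq:wall}
\Omega_\lambda(x):=R_{\phi+\eta y}\Omega_*(x-y)=\Pi_\pm\bigl(e^{\pm(\lambda-\mu x)}\bigr),\qquad \lambda=\mu y+i(\phi+\eta y).
\end{equation}

In the chart $M=\Pi_+(w)$, the operation $M\wedge$ on tangent vectors is multiplication by $i$. The tangential parts of $M_{xx}$ and $e_1$ are represented by $w_{xx}-2\bar ww_x^2/(1+|w|^2)$ and $-w$, respectively. Hence \eqref{eq:M} reads
\begin{equation}\label{eq:w}
iw_t+w_{xx}-\mu^2w=\frac{2\bar w}{1+|w|^2}\bigl(w_x^2-\mu^2w^2\bigr).
\end{equation}
The equation is the same in the chart $\Pi_-$, because the charts differ by the half turn about $e_2$, which is a symmetry of \eqref{eq:M}.

\subsection{Lifting the initial data}
We first find a potential $q_0$ for which $M_0$ comes from a solution of \eqref{eq:X}. The resulting expression for $q_0$ appears, with another normalization, in \cite[Section~4.2]{LWZ}.

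\begin{lem}\label{lem:data}
There are $q_0\in H^{N-1}$, constants $c_\pm\in\C$, and a nowhere vanishing solution $(a,b)=(a_0,b_0)$ of \eqref{eq:X} with $q=q_0$, such that
\[
M_0=\mathcal H(a_0,b_0),\qquad \|\langle x\rangle q_0\|_{L^2}+|c_+|+|c_-|\lesssim\eps,
\]
and
\begin{equation}\label{eq:limits}
\lim_{x\to+\infty}e^{-\mu x/2}(a,b)=(e^{c_+},0),\qquad \lim_{x\to-\infty}e^{\mu x/2}(a,b)=(0,e^{c_-}).
\end{equation}
\end{lem}

\begin{proof}
Let $d=M_0-\Omega_*$ and $z=(d\cdot N_*+i\,d\cdot P_*)/(2+d\cdot\Omega_*)$, the stereographic coordinate of $M_0$ in the frame $(\Omega_*,N_*,P_*)$. Since $\|d\|_{L^\infty}\lesssim\eps$, we have $z\in H^N$ and $|z|+|z_x|\lesssim|d|+|d_x|$. Set
\[
\tilde a=e^{\mu x/2}-ze^{-\mu x/2},\qquad \tilde b=e^{-\mu x/2}+ze^{\mu x/2}.
\]
Then $|\tilde a|^2+|\tilde b|^2=2(1+|z|^2)/S_\eta$, and the identities $S_\eta e^{\pm\mu x}=1\pm T_\eta$ give
\[
\mathcal H(\tilde a,\tilde b)=\frac{(1-|z|^2)\Omega_*+2\re z\,N_*+2\im z\,P_*}{1+|z|^2}=M_0.
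\]
Define
\[
\tilde q=\frac{z_x+\mu T_\eta z-\mu S_\eta z^2}{1+|z|^2},\qquad \kappa=\mu S_\eta z+\bar z\tilde q.
\]
Both functions lie in $H^{N-1}$, and $\|\langle x\rangle\tilde q\|_{L^2}+\|\kappa\|_{L^1}\lesssim\eps$. They satisfy $\kappa-\bar z\tilde q=\mu S_\eta z$ and $\kappa z+\tilde q=z_x+\mu T_\eta z$. Using $S_\eta e^{\pm\mu x}=1\pm T_\eta$ again, we find
\begin{align*}
\tilde a_x-\tfrac\mu2\tilde a&=(\mu z-z_x)e^{-\mu x/2}=\kappa\tilde a-\tilde q\,\overline{\tilde b},\\
\tilde b_x+\tfrac\mu2\tilde b&=(\mu z+z_x)e^{\mu x/2}=\kappa\tilde b+\tilde q\,\overline{\tilde a}.
\end{align*}
An integrating factor removes $\kappa$. With $K(x)=\int_0^x\kappa$, the lemma holds for
\[
(a_0,b_0)=e^{-K}(\tilde a,\tilde b),\qquad q_0=e^{-2i\im K}\tilde q,\qquad c_\pm=-K(\pm\infty);
\]
the limits \eqref{eq:limits} follow from $z(\pm\infty)=0$.
\end{proof}

\subsection{Evolution by the Lax pair}
From now on, $q$ is the solution of \eqref{eq:nls} with the data $q_0$ of Lemma~\ref{lem:data}. Proposition~\ref{prop:nls} applies to it. Since $N\ge4$, the functions $q,q_x,q_{xx},q_t$ are continuous. For each fixed $x$, let $(a,b)$ solve the linear ordinary differential equations
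\begin{equation}\label{eq:T}
a_t=i|q|^2a-i(q_x+\mu q)\bar b,\qquad b_t=i|q|^2b+i(q_x-\mu q)\bar a,
\end{equation}
with initial value $(a_0(x),b_0(x))$. The pair $(a,b)$ is defined for all $t\ge0$ and never vanishes.

\begin{prop}\label{prop:lax}
For every $t\ge0$, the pair $(a,b)$ satisfies \eqref{eq:X} and \eqref{eq:limits}, with the same constants $c_\pm$. The map $M=\mathcal H(a,b)$ is a classical solution of \eqref{eq:M}.
\end{prop}

\begin{proof}
For the column vector $\psi=(a,\bar b)$, the systems \eqref{eq:X} and \eqref{eq:T} read $\psi_x=U\psi$ and $\psi_t=V\psi$, where
\[
U=\begin{pmatrix}\mu/2&-q\\ \bar q&-\mu/2\end{pmatrix},\qquad
V=i\begin{pmatrix}|q|^2&-q_x-\mu q\\ -\bar q_x+\mu\bar q&-|q|^2\end{pmatrix}.
\]
If $\mathcal E$ denotes the left side of \eqref{eq:nls}, multiplying out gives
\[
U_t-V_x+[U,V]=i\begin{pmatrix}0&\mathcal E\\ \overline{\mathcal E}&0\end{pmatrix}=0.
\]
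As $V$ and $V_x$ are continuous, we may differentiate $\psi_t=V\psi$ in $x$, and we get $\partial_t(\psi_x-U\psi)=V(\psi_x-U\psi)$. Thus \eqref{eq:X} persists in time. Next, Gronwall's inequality gives
\[
|\psi(t,x)-\psi(0,x)|\le\Bigl(\exp\int_0^t|V(s,x)|\,ds-1\Bigr)|\psi(0,x)|.
\]
Because $q\in C_tH^2$, the integral tends to $0$ as $|x|\to\infty$, by dominated convergence. Hence \eqref{eq:limits} persists too.

It remains to check \eqref{eq:M}. Let $\nu=|a|^2+|b|^2$. Where $a\ne0$, put $w=b/a$ and $h=w_x+\mu w$. From \eqref{eq:X} and \eqref{eq:T},
\[
\nu_x=\mu(|a|^2-|b|^2),\qquad h=\frac{q\nu}{a^2},\qquad iw_t=\frac{q\nu_x-q_x\nu}{a^2}.
\]
The left side of \eqref{eq:w} therefore equals
\[
iw_t+h_x-\mu h=h\Bigl(\frac{2\nu_x}{\nu}-\frac{2a_x}{a}-\mu\Bigr)
=h\Bigl(\frac{2q\bar b}{a}-\frac{4\mu|b|^2}{\nu}\Bigr)=\frac{2a\bar b}{\nu}\,h(h-2\mu w).
\]
This is the right side of \eqref{eq:w}, since $a\bar b/\nu=\bar w/(1+|w|^2)$ and $h(h-2\mu w)=w_x^2-\mu^2w^2$. The substitution $(a,b,q,\mu)\mapsto(b,a,-q,-\mu)$ preserves \eqref{eq:X}, \eqref{eq:T} and \eqref{eq:w}. Thus $a/b$ solves \eqref{eq:w} where $b\ne0$, and $M$ solves \eqref{eq:M} everywhere.
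\end{proof}

\section{Reconstruction of the magnetization}\label{sec:formula}

In this section we solve \eqref{eq:X} at each fixed time, subject to the conditions \eqref{eq:limits}.

\subsection{Two Riccati equations}

\begin{lem}\label{lem:r}
There are $r_\pm\in C_tH^N\cap C_t^1H^1$ such that
\begin{equation}\label{eq:ric}
(\mu\pm\partial_x)r_\pm=q+\bar qr_\pm^2
\end{equation}
and
\begin{equation}\label{eq:rbound}
\|r_\pm(t)\|_{H^1}\lesssim\eps,\qquad \|r_\pm(t)\|_{L^\infty}\lesssim\eps\langle t\rangle^{-1/2}.
\end{equation}
Moreover, for $t\ge1$,
\begin{equation}\label{eq:ras}
\Bigl\|r_\pm-\frac{\qas}{\mu\pm i\zeta}\Bigr\|_{L^2}\lesssim\eps t^{-1/5}.
\end{equation}
\end{lem}

\begin{proof}
The operator $(\mu\pm\partial_x)^{-1}$ is convolution with $e^{-\mu|x|}\mathbf 1_{\pm x>0}$. It is bounded on $L^\infty$ and from $H^j$ to $H^{j+1}$. Since $\|q\|_{L^2}\lesssim\eps$, the map
\[
r\longmapsto(\mu\pm\partial_x)^{-1}(q+\bar qr^2)
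\]
is a contraction of the unit ball of $H^1$, and its fixed point $r_\pm$ has norm $O(\eps)$. The map is a real polynomial in $(q,r)\in L^2\times H^1$, so by the implicit function theorem $r_\pm$ depends smoothly on $q\in L^2$. Hence $r_\pm\in C^1_tH^1$. The fixed point equation then improves $C_tH^j$ to $C_tH^{j+1}$ for $1\le j\le N-1$. It also gives $\|r_\pm\|_{L^\infty}\lesssim\|q\|_{L^\infty}$. This proves the $L^\infty$ bound for $t\ge1$; for $t\le1$ it follows from the $H^1$ bound.

Finally, for $t\ge1$,
\[
(\mu\pm\partial_x)\Bigl(r_\pm-\frac{q}{\mu\pm i\zeta}\Bigr)
=\bar qr_\pm^2\mp\frac{q_x-i\zeta q}{\mu\pm i\zeta}+\frac{iq}{2t(\mu\pm i\zeta)^2}.
\]
By \eqref{eq:q} and \eqref{eq:rbound}, the right side is $O(\eps t^{-1/2})$ in $L^2$. We invert $\mu\pm\partial_x$ and use \eqref{eq:q} to replace $q$ by $\qas$, which gives \eqref{eq:ras}.
\end{proof}

\subsection{The closed formula}
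Define $A_\pm$ by \eqref{eq:A}, with the constants $c_\pm$ of Lemma~\ref{lem:data}, and set
\[
\rho_\pm=r_\pm e^{-2i\im A_\pm}.
\]
By \eqref{eq:rbound} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Abound}
|A_\pm(t,x)-c_\pm|\lesssim\eps^2,\qquad |A_\pm(t,x)-A_\pm(t,0)|\lesssim\eps^2\langle t\rangle^{-1/2}|x|^{1/2}.
\end{equation}

\begin{prop}\label{prop:formula}
Formula \eqref{eq:formula} holds. On the half line $\pm x>-1$ we have $M=\Pi_\pm(w_\pm)$, where
\begin{equation}\label{eq:wpm}
w_\pm=\frac{e^{\mp\mu x+A_\mp-A_\pm}+\rho_\pm}{1+r_\mp\,e^{\mp\mu x+\overline{A_\mp}-A_\pm}}.
\end{equation}
Moreover, $M-\Omega_*\in C_tH^N$.
\end{prop}

\begin{proof}
By \eqref{eq:ric} and $\partial_xA_\pm=\mp q\overline{r_\pm}$, the vectors
\[
\psi_+=e^{\mu x/2+A_+}\begin{pmatrix}1\\ \overline{r_+}\end{pmatrix},\qquad
\psi_-=e^{-\mu x/2+\overline{A_-}}\begin{pmatrix}r_-\\ 1\end{pmatrix}
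\]
solve $\psi_x=U\psi$. They are linearly independent because $|r_\pm|<1$. Thus $(a,\bar b)=k_+(t)\psi_++k_-(t)\psi_-$ for some complex numbers $k_\pm(t)$. Since $A_\pm(t,\pm\infty)=c_\pm$, the two limits in \eqref{eq:limits} force $k_+=k_-=1$. This is \eqref{eq:formula}, and \eqref{eq:wpm} follows with $w_+=b/a$ and $w_-=a/b$. The denominator in \eqref{eq:wpm} is $1+O(\eps)$ on the stated half line.

We have $A_\pm\in C_tL^\infty$, $\partial_xA_\pm\in C_tH^{N-1}$ and $r_\pm\in C_tH^N$. Hence \eqref{eq:wpm} shows that $w_\pm\in C_tH^N(\{\pm x>-1\})$. The same is then true of $M-\Omega_*=\Pi_\pm(w_\pm)-\Pi_\pm(e^{\mp\mu x})$.
\end{proof}

By Propositions~\ref{prop:lax} and~\ref{prop:formula} and Lemma~\ref{lem:uniq}, $m=R_{-\eta x}M$ is the unique global solution asserted in Theorem~\ref{thm:main}.

\section{Asymptotic stability}\label{sec:stab}

We define the real parameters $y(t)$ and $\phi(t)$ by
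\begin{equation}\label{eq:lambda}
\mu y(t)+i\bigl(\phi(t)+\eta y(t)\bigr)=\lambda(t):=A_-(t,0)-A_+(t,0).
\end{equation}
They are $O(\eps)$ by \eqref{eq:Abound}, and they are of class $C^1$ because $q,r_\pm\in C^1_tL^2$.

\subsection{Decay of the radiation}

\begin{prop}\label{prop:expansion}
Let $Z=(0,2\rho_+)$ for $x\ge0$ and $Z=(0,2\overline{\rho_-})$ for $x<0$. Then
\[
\|M-\Omega_{\lambda(t)}-Z\|_{L^2\cap L^\infty}\lesssim\eps\langle t\rangle^{-1/2},\qquad t\ge0.
\]
\end{prop}

\begin{proof}
Let $\pm x\ge0$. The denominator in \eqref{eq:wpm} is $1+O(\eps\langle t\rangle^{-1/2}e^{-\mu|x|})$. By \eqref{eq:Abound}, the function $A_\mp-A_\pm$ is bounded and differs from $\pm\lambda(t)$ by $O(\eps^2\langle t\rangle^{-1/2}|x|^{1/2})$. Therefore
\[
w_\pm=e^{\pm(\lambda(t)-\mu x)}+\rho_\pm+O\bigl(\eps\langle t\rangle^{-1/2}e^{-\mu|x|/2}\bigr).
\]
For bounded $w$ and $v$, Taylor's formula gives
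\[
\Pi_\pm(w+v)=\Pi_\pm(w)+d\Pi_\pm(0)v+O(|w||v|+|v|^2),
\]
where $d\Pi_+(0)v=(0,2v)$ and $d\Pi_-(0)v=(0,2\bar v)$. We take $w=e^{\pm(\lambda(t)-\mu x)}$ and $v=w_\pm-w$. By \eqref{eq:wall} and \eqref{eq:rbound},
\[
|M-\Omega_{\lambda(t)}-Z|\lesssim\eps\langle t\rangle^{-1/2}\bigl(e^{-\mu|x|/2}+|r_+|+|r_-|\bigr),
\]
and the last factor is bounded in $L^2\cap L^\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:decay}]
The left side of \eqref{eq:decay} equals $\|M-\Omega_{\lambda(t)}\|_{L^\infty}$. Since $\|Z\|_{L^\infty}\lesssim\eps\langle t\rangle^{-1/2}$ by \eqref{eq:rbound}, the estimate follows from Proposition~\ref{prop:expansion}.
\end{proof}

\subsection{Convergence of the modulation parameters}
With $F$ as in Proposition~\ref{prop:nls}, set
\[
A_+^\infty(\zeta)=c_++\int_\zeta^\infty\frac{|F(\xi)|^2}{\mu-i\xi}\,d\xi,\qquad
A_-^\infty(\zeta)=c_-+\int_{-\infty}^\zeta\frac{|F(\xi)|^2}{\mu+i\xi}\,d\xi.
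\]

\begin{lem}\label{lem:A}
For $t\ge1$ and $x\in\R$ we have $|A_\pm(t,x)-A_\pm^\infty(\zeta)|\lesssim\eps^2t^{-1/5}$.
\end{lem}

\begin{proof}
By \eqref{eq:q}, \eqref{eq:ras} and the Cauchy--Schwarz inequality,
\[
\Bigl\|q\overline{r_\pm}-\frac{|\qas|^2}{\mu\mp i\zeta}\Bigr\|_{L^1}\lesssim\eps^2t^{-1/5}.
\]
Insert this in \eqref{eq:A} and use $|\qas|^2\,dx=|F(\zeta)|^2\,d\zeta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:par}]
Let $\lambda_\infty=A_-^\infty(0)-A_+^\infty(0)=O(\eps)$, and define $y_\infty,\phi_\infty$ from $\lambda_\infty$ as in \eqref{eq:lambda}. For $t\ge1$, Lemma~\ref{lem:A} at $x=0$ gives $|\lambda(t)-\lambda_\infty|\lesssim\eps^2t^{-1/5}$. For $t\le1$, both $\lambda(t)$ and $\lambda_\infty$ equal $c_--c_++O(\eps^2)$. This completes the proof of part (i).
\end{proof}

\section{Modified scattering}\label{sec:scat}

\begin{proof}[Proof of \eqref{eq:scat}]
We first reduce to the case $\lambda_\infty=0$. The map $R_{-\phi_\infty}m(t,\cdot+y_\infty)$ solves \eqref{eq:m}, and its data satisfy \eqref{eq:small} with $C\eps$ in place of $\eps$. By uniqueness, it is the solution constructed above from these data. By part (i) it converges uniformly to $\omega_*$, so its limiting parameter, being small, is zero. Estimate \eqref{eq:scat} for this solution is the same as \eqref{eq:scat} for $m$.

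Assume then that $\lambda_\infty=0$. We have $\|\Omega_{\lambda(t)}-\Omega_*\|_{L^2}\lesssim|\lambda(t)|\lesssim\eps^2t^{-1/5}$. By Proposition~\ref{prop:expansion}, it suffices to find $W_\infty$ such that
\begin{equation}\label{eq:goal}
\|Z-\re\mathbf W\,N_*-\im\mathbf W\,P_*\|_{L^2}\lesssim\eps t^{-1/5}.
\end{equation}
We choose
\[
W_\infty(\zeta)=-\frac{2F(\zeta)}{\langle\zeta\rangle_\mu}\,e^{-2i\im A_\pm^\infty(\zeta)}\qquad\text{for }\pm\zeta\ge0.
\]
Then $W_\infty\in L^2\cap L^\infty$ and $\frac14\langle\zeta\rangle_\mu^2|W_\infty|^2=|F|^2$, so that
\[
\mathbf W=\frac{2(\mu T_\eta-i\zeta)}{\mu^2+\zeta^2}\,e^{-2i\im A_\pm^\infty(\zeta)}\,\qas\qquad\text{for }\pm x>0.
\]
On this half line $|T_\eta\mp1|+S_\eta\lesssim e^{-\mu|x|}$ and $|\qas|\lesssim\eps t^{-1/2}$. We may therefore replace $T_\eta$ by $\pm1$ and $S_\eta$ by $0$, in both $\mathbf W$ and $N_*$, with an error $O(\eps t^{-1/2})$ in $L^2$. By \eqref{eq:ras} and Lemma~\ref{lem:A}, we obtain
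\[
\mathbf W=\pm\frac{2\qas}{\mu\pm i\zeta}\,e^{-2i\im A_\pm^\infty(\zeta)}+O(\eps t^{-1/2})=\pm2\rho_\pm+O(\eps t^{-1/5})
\]
in $L^2(\{\pm x>0\})$. In the same norm,
\begin{align*}
\re\mathbf W\,N_*+\im\mathbf W\,P_*&=(0,\pm\re\mathbf W+i\im\mathbf W)+O(\eps t^{-1/2})\\
&=(0,2\re\rho_\pm\pm2i\im\rho_\pm)+O(\eps t^{-1/5}).
\end{align*}
The last vector is $Z$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
The rate in \eqref{eq:decay} is attained unless $m_0$ is itself a wall. Indeed, if $M_0$ is not a wall, then $q_0\ne0$ by \eqref{eq:formula}, and $\|F\|_{L^2}=\|q_0\|_{L^2}>0$ by \eqref{eq:q}. By Proposition~\ref{prop:expansion} and \eqref{eq:ras},
\[
\lim_{t\to\infty}\int_{|x|\le2Lt}|M-\Omega_{\lambda(t)}|^2\,dx=\int_{-L}^L\frac{4|F(\zeta)|^2}{\mu^2+\zeta^2}\,d\zeta,
\]
which is positive for large $L$. Hence $\liminf_{t\to\infty}t^{1/2}\|M-\Omega_{\lambda(t)}\|_{L^\infty}>0$.
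\end{rem}

\appendix
\section{Uniqueness}\label{app:uniq}

The following is the usual energy argument for smooth Schr\"odinger maps.

\begin{lem}\label{lem:uniq}
Let $M$ and $\widetilde M$ solve \eqref{eq:M} on $[0,t_0]$ with the same initial data. If $M-\Omega_*$ and $\widetilde M-\Omega_*$ belong to $L^\infty([0,t_0];H^3)$, then $M=\widetilde M$.
\end{lem}

\begin{proof}
The difference $D=M-\widetilde M$ satisfies
\[
D_t=\widetilde M\wedge D_{xx}+E,\qquad E=D\wedge M_{xx}+\mu^2(M_1D+D_1\widetilde M)\wedge e_1.
\]
Since $H^1$ is an algebra, $D_t\in L^\infty([0,t_0];H^1)$ and $\|E\|_{H^1}\le C\|D\|_{H^1}$, with $C$ depending on the two solutions. Pair the equation with $D-D_{xx}$. As $D_{xx}\cdot(\widetilde M\wedge D_{xx})=0$, integration by parts gives
\[
\frac12\frac d{dt}\|D\|_{H^1}^2=-\int_\R D\cdot(\widetilde M_x\wedge D_x)\,dx+\langle D,E\rangle_{H^1}\le C\|D\|_{H^1}^2.
\]
Gronwall's inequality yields $D=0$.
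\end{proof}

The solutions considered in \cite{LWZ} satisfy $M_x\in L^\infty_tH^{N-1}$ and $M_t\in L^\infty_tH^{N-2}$ on bounded time intervals. Integrating $M_t$ shows that $M-\Omega_*\in L^\infty_tH^N$ on these intervals. By Lemma~\ref{lem:uniq}, they coincide with the solutions constructed here.

\end{document}
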